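\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb Z}\nc{\N}{\mathbb N}\nc{\Q}{\mathbb Q}\nc{\FF}{\mathbb F}
\nc{\VV}{\mathbb V}\nc{\A}{\mathcal A}\nc{\B}{\mathcal B}\nc{\HH}{\mathcal H}
\nc{\U}{\mathbf U}\nc{\Ui}{\mathbf U^{\imath}}\nc{\la}{\lambda}
\nc{\se}{\mathsf e}\nc{\sff}{\mathsf f}\nc{\sk}{\mathsf k}\nc{\st}{\mathsf t}
\nc{\gl}{\mathfrak{gl}}\nc{\tr}{\operatorname{tr}}\nc{\Hom}{\operatorname{Hom}}

\title[Simple modules of the reflection equation algebra]{Finite-dimensional simple modules of the reflection equation algebra and of $\imath$quantum groups of type AIII}
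\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B10, 20C08}

\begin{document}

\begin{abstract}
For $q$ not a root of unity, we classify the finite-dimensional simple modules of the reflection equation algebra of $GL_N$, and those of the $\imath$quantum groups of types AIII and AIV with arbitrary parameters. All of them occur in the tensor spaces of the multiparameter Schur duality of type B. We compute their dimensions from the canonical basis of a level two Fock space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Kulish and Sklyanin \cite{KS92} studied the algebra defined by the constant reflection equation
\[
RK_1RK_1=K_1RK_1R.
\]
When $R$ is the standard Hecke symmetry of $\VV\otimes\VV$, with $\dim\VV=N$, and $K$ is invertible, this algebra $\A$ is the braided coordinate ring of $GL_N$. Its one-dimensional modules were classified by Mudrov \cite{Mu02}, and the case $N=2$ is treated in \cite{KS92,Eb19}. For $0<q<1$, the irreducible bounded $*$-representations were classified by De Commer and Moore \cite{DM}. To our knowledge, the finite-dimensional simple modules have not been classified for general $N$.

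The same question is a basic open problem for the coideal subalgebras $\Ui$ of Letzter's quantum symmetric pairs \cite{Le99}, also called $\imath$quantum groups. It was answered by Iorgov and Klimyk \cite{IK05} in type AI, and by Molev \cite{Mo06} in type AII. The remaining pairs in type A are $(\gl_N,\gl_{N-m}\oplus\gl_m)$, of types AIII and AIV. For these there are results when $N=3$ \cite{AKR17} and when $(N,m)=(4,2)$ \cite{StW26}. In the quasi-split case $N-2m\le1$, Watanabe \cite{W20,W21} classified the simple objects of certain semisimple categories of weight modules, and the Schur algebra quotients were studied in \cite{LNX22}.

\subsection{}
Bao, Wang and Watanabe \cite{BWW18} showed that a numerical solution $K$ of the reflection equation supplies the extra generator of a Hecke algebra of type B on $\VV^{\otimes r}$, and that the free parameter of the coideal subalgebra becomes the second Hecke parameter. We use this idea with the algebra kept fixed. The Hecke parameters then index a family of modules, and we let them take every value, including those at which the Hecke algebra is not semisimple.

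The first main result (Theorem~\ref{thm:class}) says that every finite-dimensional simple $\A$-module is a subquotient of one of these tensor spaces. The simple modules are indexed by an integer $0\le m\le N/2$, a column-strict tableau with two columns of heights $N-m$ and $m$, and $m$ nonzero scalars. We assume no weight decomposition and no unitarity.

The second main result (Theorem~\ref{thm:mult}) gives the composition factors of the standard modules supplied by the duality, and hence the dimension of every simple module. At degenerate parameters the multiplicities are coefficients of a canonical basis, and they are all $0$ or $1$.

We deduce the classification and the dimensions of the finite-dimensional simple $\Ui$-modules of types AIII and AIV, for all ranks and all parameters (Theorem~\ref{thm:Ui}). With \cite{IK05,Mo06}, this completes the classification for types AI--AIV when $q$ is not a root of unity.

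\subsection{}
Several ingredients come from earlier work. The permutation modules of \S\ref{sec:duality} are those of \cite{BWW18}, extended to black nodes in \cite{SW23}. The use of normal matrix entries to find the shape of $K$ follows \cite{DM}. The passage from $\A$ to coideal subalgebras goes back to \cite{NDS97}; see also \cite{KSt09}. The canonical basis in Section~\ref{sec:mult} and its expression by monomials are due to Leclerc and Miyachi \cite{LM04}. The form of our answer was suggested by the theorem of Brundan and Kleshchev \cite{BK08} on finite $W$-algebras, which we do not use. Singular matrices $K$ are not considered.

In Section~\ref{sec:hw} we attach a highest weight to each simple module and find a necessary condition on it. In Section~\ref{sec:schur} the duality shows that this condition is sufficient. Section~\ref{sec:mult} computes the multiplicities, and Section~\ref{sec:Ui} treats $\imath$quantum groups.

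\section{Highest weights for the reflection equation algebra}\label{sec:hw}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $0$, the scalar $q\in\Bbbk^\times$ is not a root of unity, and $z=q-q^{-1}$. \emph{All modules are finite-dimensional.}

\subsection{The algebra $\A$}\label{sec:A}
Let $\VV$ have basis $u_1,\dots,u_N$ and matrix units $e_{ab}$. Put $a'=N+1-a$, and let $[P]$ be $1$ or $0$ according as $P$ is true or false. The matrix
\[
R=\sum_{a,b}q^{\delta_{ab}}e_{ab}\otimes e_{ba}+z\sum_{a<b}e_{aa}\otimes e_{bb}
\]
satisfies the braid relation and $R-R^{-1}=z$. The algebra $\A$ is generated by the entries of two mutually inverse $N\times N$ matrices $K$ and $\bar K$, subject to
\begin{equation}\label{eq:RE}
RK_1RK_1=K_1RK_1R,\qquad K_1=K\otimes1.
\end{equation}
A module is thus a space $M$ with an invertible operator $K=\sum K_{ab}\otimes e_{ab}$ on $M\otimes\VV$ satisfying \eqref{eq:RE}. Each of $K,\bar K$ is a polynomial in the other, so their entries have the same invariant subspaces.

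There are two symmetries. First, $\bar K$ satisfies \eqref{eq:RE} with $q$ inverted and the order of the indices reversed. Second, $R$ is a symmetric matrix, so the anti-automorphism $K_{ab}\mapsto K_{ba}$ of the free algebra preserves the relations \eqref{eq:RE}. We call it transposition.

For $J\subset\{1,\dots,N\}$, let $\VV_J$ be the span of the $u_j$ with $j\in J$, and put $K_J=(K_{ab})_{a,b\in J}$. A \emph{$J$-module} is a module over the algebra defined in the same way from $\VV_J$.

The entry of $X=K_1RK_1$ in row $(a,b)$ and column $(c,d)$ is
\[
X^{ab}_{cd}=q^{\delta_{bd}}K_{ad}K_{bc}+z\delta_{bd}\sum_{i<b}K_{ai}K_{ic}.
\]
The relation $RX=XR$ reads
\begin{equation}\label{eq:entries}
q^{\delta_{ab}}X^{ba}_{cd}+z\big([a<b]-[c<d]\big)X^{ab}_{cd}=q^{\delta_{cd}}X^{ab}_{dc}.
\end{equation}
For $a,d<b$, the quadruples $(a,b,b,d)$ and $(b,b,d,b)$ give
\begin{gather}
qK_{ab}K_{bd}-q^{\delta_{ad}}K_{bd}K_{ab}
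=z\Big(K_{ad}K_{bb}+\delta_{ad}\sum_{i<a}K_{bi}K_{ib}-\sum_{i<b}K_{ai}K_{id}\Big),\label{eq:ef}\\
K_{bb}K_{bd}=K_{bd}K_{bb}-q^{-1}z\sum_{i<b}K_{bi}K_{id}.\label{eq:hf}
\end{gather}

If $M$ is a module, then so is $M\otimes\VV$, with the matrix $\widehat K=RK_1R$; this follows from the braid relation. Put $\ell_{bb}=q^{e_{bb}}$, and $\ell_{ib}=ze_{ib}$ for $i<b$. Then
\begin{equation}\label{eq:tensor}
\widehat K_{bd}=\sum_{i\le b,\;k\le d}K_{ik}\otimes\ell_{ib}\,\ell_{kd}^{\,t}.
\end{equation}
Equation \eqref{eq:RE} says that $K$ is an endomorphism of the module $M\otimes\VV$.

\subsection{The first row and column}

\begin{lem}\label{lem:corner}
Suppose that $K_{ij}=0$ for all $(i,j)\neq(a,c)$ with $i\le a$ and $j\le c$. Then, for all $b,d$,
\[
K_{ac}K_{bd}=q^{\delta_{ad}+\delta_{cd}-\delta_{ab}-\delta_{cb}}K_{bd}K_{ac}.
\]
In particular, on a simple module such an entry $K_{ac}$ is zero or invertible.
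\end{lem}

\begin{proof}
We may assume $b>a$ or $d>c$. By hypothesis, $X^{ba}_{cd}=q^{\delta_{ad}}K_{bd}K_{ac}$ and $X^{ab}_{dc}=q^{\delta_{bc}}K_{ac}K_{bd}$. The middle term of \eqref{eq:entries} is $z\delta_{cd}X^{ab}_{dc}$ if $b>a$ and $d\le c$. It is $-z\delta_{ab}X^{ba}_{cd}$ if $b\le a$ and $d>c$, and it is zero otherwise. In each case $q^{-\delta_{ab}}X^{ba}_{cd}=q^{-\delta_{cd}}X^{ab}_{dc}$, which is the formula. It shows that the kernel of $K_{ac}$ is a submodule.
\end{proof}

\begin{lem}\label{lem:cases}
On a simple module, exactly one of the following holds:
\begin{enumerate}
\item[(I)] $K_{11}$ and $\bar K_{NN}$ are invertible;
\item[(II)] $N\ge2$, $K_{1j}=K_{j1}=0$ for $j<N$, and $K_{1N},K_{N1}$ are invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $K_{11}=0$. Let $K_{1c}$ and $K_{a1}$ be the first nonzero entries of the first row and column. By Lemma~\ref{lem:corner} they are invertible, and $K_{1c}K_{a1}=q^{1-\delta_{ac}}K_{a1}K_{1c}$. Taking determinants gives $a=c$.

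Assume $c<N$, and set $E=K_{1,c+1}$, $F=K_{c+1,1}$, $G=K_{1c}K_{c1}$. Then $GE=q^{-2}EG$ and $GF=q^2FG$, so $E$ and $F$ are nilpotent. By \eqref{eq:ef}, $q[E,F]=-zG$. Choose $w\ne0$ with $Ew=0$ and $Gw=gw$, where $g\in\Bbbk^\times$. We obtain
\[
EF^{s+1}w=-q^{-1}zg\,(1+q^2+\dots+q^{2s})F^sw.
\]
Hence $F^sw\ne0$ for all $s$, a contradiction. So $c=N$, and (II) holds.

Now suppose $K_{11}\ne0$, so that $K_{11}$ is invertible. If $\bar K_{NN}=0$, the previous argument applied to $\bar K$ shows that $N\ge2$ and that $\bar K_{N1}$ is the only nonzero entry of its row. Then $0=(\bar KK)_{N1}=\bar K_{N1}K_{11}$, which is impossible. So $\bar K_{NN}$ is nonzero, and it is invertible by Lemma~\ref{lem:corner}.
\end{proof}

In case (I) set $O=\{N\}$ and $\gamma=\bar K_{NN}$. In case (II) set $O=\{1,N\}$ and $\gamma=K_{1N}$. Let $I$ be the complement of $O$, and put
\[
\se_i=K_{iN},\quad \sff_i=K_{Ni}\quad(i\in I),\qquad \deg K_{ab}=[a\in O]-[b\in O].
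\]
If $b,d\in I$, only indices $i,k\in I$ contribute to \eqref{eq:tensor}. Thus, for the action of $K_I$,
\begin{equation}\label{eq:res}
M\otimes\VV=(M\otimes\VV_I)\oplus\bigoplus_{o\in O}M\otimes u_o.
\end{equation}
Here the first summand is the tensor product formed with the index set $I$, and each $M\otimes u_o$ is a copy of $M$. This holds for any module, provided that the vanishing in (II) is satisfied when $|O|=2$.

\begin{prop}\label{prop:peel}
Let $M$ be a simple module.
\begin{enumerate}
\item The matrix $K_I$ makes $M$ an $I$-module. The generalized eigenspaces of $\gamma$ can be numbered $M_0,\dots,M_h$ so that $K_{ab}M_s\subset M_{s+\deg K_{ab}}$.
\item For $s\ge0$, the map $M_s\otimes\VV_I\to M_{s+1}$, $w\otimes u_i\mapsto\sff_iw$, is a surjective homomorphism of $I$-modules.
\item The space $M_0$ is the common kernel of the $\se_i$. It is a simple $I$-module, and $K_O$ acts on it by an invertible matrix $\kappa$ of scalars.
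\item The matrix $\kappa$ and the $I$-module $M_0$ determine $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The relations \eqref{eq:entries} with indices in $I$ involve only $K_I$. This block is invertible: in case (I) because the complementary block of $K^{-1}$ is, and in case (II) because $K$ is block anti-triangular.

By Lemma~\ref{lem:corner}, conjugation by $\gamma$ multiplies $K_{ab}$ by $q^{-\deg K_{ab}}$ in case (II). In case (I) it multiplies $\bar K_{ab}$ by $q^{2\deg K_{ab}}$. This is conjugation of $\bar K$ by a diagonal matrix of scalars, so the same formula holds for $K_{ab}$. Since $M$ is simple, (1) follows.

Let $b,c,d\in I$. The only nonzero entry in row $(b,N)$ of $R^{-1}$ is a $1$ in column $(N,b)$. So $X=R^{-1}XR$ gives $X^{bN}_{cd}=(K_1\widehat K)^{Nb}_{cd}$, that is,
\begin{equation}\label{eq:Kf}
K_{bd}\,\sff_c=\sum_{\substack{a,i,k\in I\\ i\le b,\ k\le d}}\sff_a\,K_{ik}\,(\ell_{ib}\ell^{\,t}_{kd})_{ac}.
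\end{equation}
Therefore the map in (2) is a homomorphism.

Let $\B$ be the algebra generated by the $K_{ab}$ subject to \eqref{eq:RE} and, in case (II), to the vanishing stated there. Let $\B^-$, $\B^0$, $\B^+$ be generated by the $\sff_i$, by the entries of $K_I$ and $K_O$, and by the $\se_i$, respectively. We claim that
\begin{equation}\label{eq:tri}
\B=\B^-\B^0\B^+.
\end{equation}
Let $g$ be a generator of degree $0$. By \eqref{eq:Kf}, \eqref{eq:hf} and Lemma~\ref{lem:corner}, $g\sff_c$ is a combination of products $\sff_a\tilde g$, with $\tilde g$ a generator of degree $0$. Transposition gives the analogous statement for $\se_cg$. By \eqref{eq:ef}, $\se_a\sff_d$ is a combination of products $\sff_i\se_j$ and of products of two generators of degree $0$. Applied inside a word $g_1\cdots g_l$, each of these substitutions preserves $l$ and lowers $\sum_kk\deg g_k$. This proves \eqref{eq:tri}.

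Let $0\ne w\in M_s$ be killed by all $\se_i$. Then $M=\B^-\B^0w$, so $s=0$ and $M_0=\B^0w$. This gives the surjectivity in (2) and the first assertion of (3), and it shows that $M_0$ is simple over $\B^0$. The entries of $K_O$ are central in $\B^0$, by Lemma~\ref{lem:corner} and by \eqref{eq:entries} with $b=d=N$. So they act on $M_0$ by scalars. The subspace $M_0\otimes\VV_O$ is stable under $K$, so $\kappa$ is invertible. This proves (3).

Let $\tilde M$ be a simple module with the same data, and let $\Gamma$ be the graph of a $\B^0$-isomorphism $M_0\to\tilde M_0$. By \eqref{eq:tri}, the submodule $\B\Gamma$ of $M\oplus\tilde M$ has degree $0$ part $\Gamma$. It is nonzero and contains neither summand, so it is the graph of an isomorphism.
\end{proof}

\subsection{Highest weights}
Let $0\le m\le N/2$ and $n=N-m$. We divide the indices into blocks
\[
O_j=\{j,j'\}\quad(1\le j\le m),\qquad O_j=\{j'\}\quad(m<j\le n).
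\]

\begin{definition}
A module has \emph{type $m$} if $K_{ab}=0$ whenever $\min(a,b)\le m$ and $a+b\le N$, and if moreover $K_{m+1,m+1}$ is invertible when $2m<N$.

A nonzero vector $v$ in such a module is a \emph{highest weight vector} if $K_{ab}v=0$ for $a\in O_i$, $b\in O_j$, $i>j$, and each $K_{O_j}$ acts on $v$ by an invertible matrix $\kappa_j$ of scalars. Its \emph{highest weight} is the pair $(A,y)$, where
\begin{itemize}
\item $A=(A_1,\dots,A_n)$, and $A_j$ is the multiset of eigenvalues of $q^{2-2j}\kappa_j$;
\item $y=(y_1,\dots,y_m)\in(\Bbbk^\times)^m$, and $K_{jj'}v=y_jv$.
\end{itemize}
We call $A$ a \emph{tableau of type $m$}, with rows $A_j$.
\end{definition}

For $j\le m$ the upper left entry of $\kappa_j$ is zero, so $(A,y)$ determines all the $\kappa_j$. The type passes to subquotients, and by \eqref{eq:tensor} it passes from $M$ to $M\otimes\VV$.

\begin{prop}\label{prop:hw}
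A simple module has a unique type, and a highest weight vector which is unique up to a scalar. It is determined by its highest weight.
\end{prop}

\begin{proof}
We use induction on $N$. In case (I), both $M$ and $M_0$ have type $0$. In case (II), let $M_0$ have type $m-1$. By Proposition~\ref{prop:peel}(2), so does the $I$-module $M$, and hence $M$ has type $m$. The type is unique, as $K_{m+1,m+1}$ vanishes in any type larger than $m$. In both cases $O=O_1$, and the other assertions follow from Proposition~\ref{prop:peel}(3)--(4).
\end{proof}

We write $L(A,y)$ for the simple module of highest weight $(A,y)$, if there is one. Any module generated by a highest weight vector of that weight has $L(A,y)$ as a quotient.

\subsection{Column-strict tableaux}

\begin{definition}
A tableau $A$ of type $m$ is \emph{column-strict} if its rows can be written as $A_j=\{c_j,d_j\}$ for $j\le m$ and $A_j=\{c_j\}$ for $j>m$, with all ratios $c_j/c_{j+1}$ and $d_j/d_{j+1}$ in $\{q^2,q^4,q^6,\dots\}$.
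\end{definition}

\begin{lem}\label{lem:J}
For any module $M$ and any subset $J$, the space
\[
M^J=\{w\in M\mid K_{ic}w=0\text{ for all }i\notin J,\ c\in J\}
\]
is a $J$-module under $K_J$.
\end{lem}

\begin{proof}
Let $w\in M^J$, $i\notin J$ and $b,c,d\in J$. Then $X^{bi}_{dc}w=K_{bc}K_{id}w=0$. For one choice of sign, row $(i,b)$ of $R^{\pm1}$ has its only nonzero entry in column $(b,i)$. So $X=R^{\pm1}XR^{\mp1}$ yields
\[
0=X^{ib}_{dc}w=q^{\delta_{bc}}K_{ic}K_{bd}w+z\delta_{bc}\sum_{j\in J,\ j<b}K_{ij}K_{jd}w.
\]
By induction on $b$, we get $K_{bd}w\in M^J$. On $M^J$, the relations \eqref{eq:entries} with indices in $J$ involve only $K_J$. Finally, $K$ preserves $M^J\otimes\VV_J$, so $K_J$ is invertible there.
\end{proof}

\begin{prop}\label{prop:nec}
The tableau of a simple module is column-strict.
\end{prop}

\begin{proof}
It suffices to find, for each $j<n$, an injection of multisets $A_{j+1}\to A_j$ that multiplies each entry by a positive power of $q^2$. By induction applied to $M_0$, we need only treat $j=1$. Apply Lemma~\ref{lem:J} with $J=O_1\cup O_2$, and pass to a simple quotient of the $J$-module generated by the highest weight vector $v$. This reduces us to $n=2$.

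\emph{The case $m\le1$.} Here $N=m+2$. Let $\kappa_2=c$, and let $a,b$ be the eigenvalues of $\kappa_1$, with the convention $b=0$ if $m=0$. Set $E=K_{N-1,N}$ and $F=K_{N,N-1}$. By Lemma~\ref{lem:corner} and \eqref{eq:hf}, the operators $K_{N-1,N-1}$, $K_{NN}$ and (for $m=1$) $K_{31}K_{13}$ act on $F^sv$ by
\[
cq^{2s},\qquad a+b+cq^{-2}-cq^{2s-2},\qquad -abq^{-2s},
\]
respectively. Substituting these in \eqref{eq:ef} and summing, we find
\[
EF^{s+1}v=-zq^{-2s-1}(1+q^2+\dots+q^{2s})(cq^{2s}-a)(cq^{2s}-b)\,F^sv.
\]
As $F$ is nilpotent, $cq^{2s}\in A_1$ for some $s\ge0$. Since $A_2=\{q^{-2}c\}$, this is the claim.

\emph{The case $m=2$.} Here $N=4$. Let $\kappa_1$ and $\kappa_2$ have eigenvalues $a,b$ and $c,d$. Set $E=K_{24}$, $F=K_{42}$, $G_1=K_{41}K_{14}$ and $G_2=K_{23}K_{32}$. On every module of type $2$, \eqref{eq:ef} gives $q[E,F]=z(G_1-G_2)$. By Lemma~\ref{lem:corner}, conjugation by $G_1$ or by $G_2^{-1}$ multiplies $E$ by $q^2$ and $F$ by $q^{-2}$.

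We apply this to $M\otimes\VV$, which is the direct sum of the spaces
\[
Y_s=(M_s\otimes\VV_O)\oplus(M_{s-1}\otimes\VV_I),\qquad0\le s\le h+1.
\]
By \eqref{eq:tensor}, $G_1$ and $G_2$ act on $Y_s$ by $-abq^{2-2s}$ and $-cdq^{2s}$. After rescaling, $E,F,G_1$ therefore define a $U_q(\mathfrak{sl}_2)$-module with weight spaces $Y_s$. It follows that $F^{h+1}$ is a bijection from $Y_0=v\otimes\VV_O$ onto $Y_{h+1}=M_h\otimes\VV_I$. This bijection commutes with the endomorphism $K$. Hence $\dim M_h=1$, and the matrix $K_I$ on $M_h$ has eigenvalues $a,b$.

On the other hand, $M_h$ is a quotient of $M_0\otimes\VV_I^{\otimes h}$. Write $\kappa_2=\left(\begin{smallmatrix}0&\alpha\\ \beta&c+d\end{smallmatrix}\right)$, so that $\alpha\beta=-cd$. On $M_0\otimes\VV_I$, formula \eqref{eq:tensor} gives
\[
K_{22}=0,\quad K_{23}=q\alpha,\quad K_{32}=q\beta,\quad
K_{33}=\begin{pmatrix}c+d&qz\alpha\\ qz\beta&q^2(c+d)\end{pmatrix}.
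\]
The last matrix has eigenvalues $q^2c+d$ and $c+q^2d$. So there are two one-dimensional composition factors, on which $K_I$ has eigenvalues $\{q^2c,d\}$ and $\{c,q^2d\}$. Repeating this $h$ times, we obtain $\{a,b\}=\{q^{2i}c,q^{2j}d\}$ with $i,j\ge0$. Since $A_2=\{q^{-2}c,q^{-2}d\}$, the claim follows.
\end{proof}

\section{Schur duality of type B and the classification}\label{sec:schur}

We now construct a simple module for every column-strict tableau. We decompose tensor space when the second Hecke parameter is generic, and then specialize that parameter.

\subsection{The Hecke algebra action}\label{sec:duality}
Fix $m$, scalars $Q_1,Q_2\in\Bbbk^\times$, and $\eta\in(\Bbbk^\times)^m$. Put $\eta^*_j=-Q_1Q_2/\eta_j$. Let $\chi=\chi(Q_1,Q_2;\eta)$ be the matrix which is block diagonal with respect to the $O_j$, with blocks
\[
\begin{pmatrix}0&\eta_j\\ \eta_j^*&Q_1+Q_2\end{pmatrix}\quad(j\le m),\qquad Q_1\quad(j>m).
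\]
It satisfies $(\chi-Q_1)(\chi-Q_2)=0$. It also satisfies \eqref{eq:RE}; see \cite{Mu02,SW23}. Indeed, this need only be checked on unions of at most two blocks. There $\chi$ is either a scalar or, up to a scalar factor and a diagonal conjugation, the operator $H_0$ of \cite[\S2.3, \S4.2]{BWW18}, where $q$ is inverted and the basis is in the opposite order. We regard $\chi$ as a one-dimensional module of type $m$.

Let $\HH_r$ be the Hecke algebra of type $B_r$, with generators $H_0,\dots,H_{r-1}$ and quadratic relations
\[
(H_0-Q_1)(H_0-Q_2)=0,\qquad (H_i-q)(H_i+q^{-1})=0\quad(i\ge1).
\]
It acts on $\VV^{\otimes r}$, with $H_0$ acting by $\chi$ on the first factor and $H_i$ by $R$ on the factors $i,i+1$. The matrix $K$ of the module $\chi\otimes\VV^{\otimes r}$ is the Jucys--Murphy element
\[
J_{r+1}=H_r\cdots H_1H_0H_1\cdots H_r
\]
acting on $\VV^{\otimes r}\otimes\VV$. It commutes with $\HH_r$, so the actions of $\A$ and $\HH_r$ commute.

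A basis tensor has \emph{weight} $\nu\in\N^n$ if exactly $\nu_j$ of its indices lie in $O_j$, for each $j$. The Hecke algebra preserves weights. Hence $K_{ab}$, for $a\in O_i$ and $b\in O_j$, changes weights by $\varepsilon_j-\varepsilon_i$. By \eqref{eq:tensor}, applied to $K$ and to $\bar K$, on the space of weight $\nu$ we have
\begin{equation}\label{eq:weights}
K_{jj'}=\eta_jq^{\nu_j},\quad K_{j'j}=\eta^*_jq^{\nu_j}\quad(j\le m);\qquad
\bar K_{NN}=Q_1^{-1}q^{-2\nu_1}\quad(m=0).
\end{equation}

\subsection{Standard modules}
Let $t$ be an indeterminate. We work first over $\FF=\Bbbk(t)$, with $Q_2$ replaced by $tQ_2$, and recall the following facts from \cite{AK94} and \cite[\S6.1, \S9.1]{GP00}.
\begin{itemize}
\item The algebra $\HH_r$ is split semisimple. Its simple modules $S^{\la,\mu}$ are indexed by the bipartitions of $r$.
\item Restriction to $\HH_{r-1}$ removes one box in all possible ways. On each summand, $J_r$ acts by the residue of the removed box. The residue of the box $(i,j)$ is $Q_1q^{2(j-i)}$ in $\la$, and $tQ_2q^{2(j-i)}$ in $\mu$.
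\item Let $\HH_{s,r-s}$ be generated by the $H_i$ with $i\ne s$. Extend the $\HH_s$-module $S^{\alpha,\beta}$ to it by letting $H_i$ act by $q$ for $i>s$. The induced $\HH_r$-module is the multiplicity-free sum of those $S^{\la,\mu}$ for which $\la/\alpha$ and $\mu/\beta$ are horizontal strips.
\end{itemize}
Define the module
\[
W_\FF(\la,\mu)=\Hom_{\HH_r}(S^{\la,\mu},\chi\otimes\VV_\FF^{\otimes r}).
\]
By the restriction rule,
\begin{equation}\label{eq:Pieri}
W_\FF(\la,\mu)\otimes\VV=\bigoplus_{\square\text{ addable}}W_\FF\big((\la,\mu)+\square\big),
\end{equation}
and the endomorphism $K$ acts on each summand by the residue of $\square$.

Put $O=O_1$, and let $I$ be its complement. A superscript $I$ on $W$ refers to the same construction for the matrix $\chi_I$. Let $\la^-$ be $\la$ with its first row removed.

\begin{lem}\label{lem:generic}
The generating function of the weights of $W_\FF(\la,\mu)$ is the product of Schur polynomials $s_\la(x_1,\dots,x_n)\,s_\mu(x_1,\dots,x_m)$. If it is nonzero, then:
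\begin{enumerate}
\item the sum of the weight spaces with $\nu_1=\la_1+\mu_1$ is the $I$-module $W^I_\FF(\la^-,\mu^-)$;
\item the space of weight $\la+\mu$ is spanned by a highest weight vector. For this vector, $\kappa_j$ has eigenvalues $Q_1q^{2\la_j}$ and, when $j\le m$, $tQ_2q^{2\mu_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $m\ge1$. Let $Y$ be the part of $\VV_\FF^{\otimes r}$ with $\nu_1=r-s$, and let $Y'=\VV_I^{\otimes s}\otimes u_1^{\otimes(r-s)}$. We have $\chi u_1=\eta_1^*u_N$, and $R(u_a\otimes u_b)=u_b\otimes u_a$ for $a>b$. So we can move a factor $u_1$ to the left, turn it into $u_N$, and move $u_N$ to the right. Thus $Y'$ generates $Y$ over $\HH_r$. Since $\dim Y=2^{r-s}\binom rs\dim Y'$, we get
\[
Y\cong\HH_r\otimes_{\HH_{s,r-s}}Y'.
\]
The entries of $K_I$ commute with $\HH_r$, and by \eqref{eq:res} they act on $Y'$ as on $\chi_I\otimes\VV_I^{\otimes s}$. Hence the part of $W_\FF(\la,\mu)$ with $\nu_1=r-s$ is the $I$-module
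\[
\bigoplus W^I_\FF(\alpha,\beta),
\]
summed over the bipartitions of $s$ for which $\la/\alpha$ and $\mu/\beta$ are horizontal strips.

If $m=0$, then $H_0$ acts by $Q_1$, and only $\mu=\emptyset$ occurs. The same argument, with the Hecke algebra of type A and $u_N$ in place of $u_1$, gives this rule with $\mu=\beta=\emptyset$. The generating function now follows by induction on $n$. Taking $s$ minimal gives (1).

The weight $\la+\mu$ is lexicographically largest and has multiplicity one. So a vector $v$ of this weight is killed by the required $K_{ab}$, and each $K_{O_j}$ acts on it by scalars. In \eqref{eq:Pieri}, the space of weight $\la+\mu+\varepsilon_1$ is $v\otimes\VV_O$. It consists of one line from the summand with $\square$ in the first row of $\la$ and, if $m\ge1$, one line from the summand with $\square$ in the first row of $\mu$. This gives the eigenvalues of $\kappa_1$. Those of the other $\kappa_j$ follow from (1) by induction.
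\end{proof}

Let $\mathcal O=\Bbbk[t]_{(t-1)}$. Identify $W_\FF(\la,\mu)$ with the image in $\VV_\FF^{\otimes r}$ of a primitive idempotent of $\HH_r$, intersect it with $\VV_{\mathcal O}^{\otimes r}$, and set $t=1$. The intersection is a direct summand over $\mathcal O$, so we obtain a submodule
\[
W(\la,\mu)\subset\chi\otimes\VV^{\otimes r}
\]
with the same weight multiplicities. We call it a \emph{standard module}. By the Brauer--Nesbitt theorem, any other stable lattice gives the same class in the Grothendieck group.

Let $\Theta_aM$ be the generalized $a$-eigenspace of $K$ on $M\otimes\VV$. This defines an exact functor. All residues lie in $\mathcal O$, so the generalized eigenspaces at $t=1$ lift to $\mathcal O$. Then \eqref{eq:Pieri} gives
\begin{equation}\label{eq:Theta}
[\Theta_aW(\la,\mu)]=\sum_{\square}\big[W\big((\la,\mu)+\square\big)\big],
\end{equation}
summed over the addable boxes whose residue at $t=1$ is $a$.

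\begin{prop}\label{prop:once}
Let $\la$ and $\mu$ have at most $n$ and $m$ rows. Let $A$ be the tableau with columns
\begin{equation}\label{eq:cols}
c_j=Q_1q^{2(\la_j+1-j)}\quad(j\le n),\qquad d_j=Q_2q^{2(\mu_j+1-j)}\quad(j\le m),
\end{equation}
and let $y_j=\eta_jq^{\la_j+\mu_j}$. Then $L(A,y)$ exists, and $[W(\la,\mu):L(A,y)]=1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic}(2) and \eqref{eq:weights}, $W(\la,\mu)$ contains a highest weight vector of highest weight $(A,y)$. So $L(A,y)$ is a composition factor.

Let $\gamma=K_{1N}$ if $m\ge1$, and $\gamma=\bar K_{NN}$ if $m=0$. Consider the generalized eigenspace of $\gamma$ for its eigenvalue on that vector. This is an exact functor to $I$-modules, and it sends $L(A,y)$ to $L(A,y)_0$. By \eqref{eq:weights} and Lemma~\ref{lem:generic}(1), it sends $W(\la,\mu)$ to a module of class $[W^I(\la^-,\mu^-)]$. The multiplicity is therefore at most one, by induction on $n$.
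\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:class}
The finite-dimensional simple $\A$-modules are, without repetition, the modules $L(A,y)$, where $0\le m\le N/2$, $A$ is a column-strict tableau of type $m$ with entries in $\Bbbk^\times$, and $y\in(\Bbbk^\times)^m$. Each of them is a subquotient of some $\chi(Q_1,Q_2;\eta)\otimes\VV^{\otimes r}$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:hw} and~\ref{prop:nec}, it remains to realize each such pair $(A,y)$ in a tensor space. Let $A$ have columns $(c_j)$ and $(d_j)$. Take $Q_1=q^{2n-2}c_n$ and $Q_2=q^{2m-2}d_m$, with $Q_2$ arbitrary if $m=0$. Then \eqref{eq:cols} defines partitions $\la,\mu$. Put $\eta_j=y_jq^{-\la_j-\mu_j}$, and apply Proposition~\ref{prop:once}.
\end{proof}

\section{Composition multiplicities and canonical bases}\label{sec:mult}

We keep $\chi$ fixed. A composition factor $L(A,y)$ of any $\chi\otimes\VV^{\otimes r}$ is determined by $A$ alone. Indeed, for $j\le m$ the row $A_j$ determines $\det\kappa_j$, hence $\nu_j$ in \eqref{eq:weights}, and hence $y_j$.

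\subsection{Contents}
The \emph{content} of a tableau is the multiset of its $N$ entries. The content of $W(\la,\mu)$ is that of the tableau \eqref{eq:cols}.

\begin{lem}\label{lem:content}
The tableau of each composition factor of $W(\la,\mu)$ has the same content as $W(\la,\mu)$.
\end{lem}

\begin{proof}
Let $\tr(f)=\sum_bq^{2b-2N-1}f_{bb}$ be the quantum trace, and let $\tr_2$ be the quantum trace over the second factor of $\VV\otimes\VV$. We use the standard identities $\tr_2(R)=1$ and $\tr_2(Rf_1R^{-1})=\tr(f)$; see \cite{FRT90,IO05}. Put
\[
Z(x)=1+z\tr\big(K(x-K)^{-1}\big)\in\A[[x^{-1}]].
\]
Write $Z$ and $\widehat Z$ for its actions on $M$ and $M\otimes\VV$. We recall from \cite{IO05} how they are related.

Set $\xi=(x-K_1)^{-1}$ and $\hat\xi=(x-\widehat K)^{-1}$. From $RK_1=\widehat KR^{-1}=\widehat KR-z\widehat K$ we obtain successively
\[
\hat\xi R=R\xi+z\widehat K\hat\xi\xi,\qquad
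\widehat K\hat\xi=RK_1\xi R^{-1}+zx\,\xi\hat\xi RK_1.
\]
The first identity gives $\tr_2(\hat\xi R)=\widehat Z\xi$. The second then gives $\widehat Z=Z+z^2xK\xi^2\widehat Z$, that is,
\begin{equation}\label{eq:slide}
\widehat Z=Z\cdot\frac{(x-K)^2}{(x-q^2K)(x-q^{-2}K)}.
\end{equation}

On $\chi$, the series $Z(x)$ is a monic quadratic divided by $(x-Q_1)(x-Q_2)$. Its value at $0$ is $q^{-2N}$, and its coefficient of $x^{-1}$ is $(1-q^{-2n})Q_1+(1-q^{-2m})Q_2$. So the numerator is $(x-q^{-2n}Q_1)(x-q^{-2m}Q_2)$. Now apply \eqref{eq:Pieri} and \eqref{eq:slide} inductively over $\FF$, and set $t=1$. We find that $Z(x)$ acts on $W(\la,\mu)$ by the scalar
\[
\prod_a\frac{x-q^{-2}a}{x-a},
\]
where $a$ runs over the content. By the proof of Theorem~\ref{thm:class}, the same formula holds on every $L(A,y)$. Since $q$ is not a root of unity, this rational function determines the content.
\end{proof}

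If the two columns of a column-strict tableau lie in different cosets of $q^{2\Z}$, then the tableau is determined by its content. Proposition~\ref{prop:once} therefore gives the following.

\begin{prop}\label{prop:simple}
If $Q_1/Q_2\notin q^{2\Z}$, every nonzero standard module is simple.
\end{prop}

\subsection{The canonical basis}
It remains to treat tableaux whose entries lie in one coset. Choose $w\in\Bbbk^\times$ so that the entries lie in $wq^{2\N}$, and abbreviate $wq^{2i}$ to $i$. We take
\[
Q_1=wq^{2n-2},\qquad Q_2=wq^{2m-2}.
\]
By \eqref{eq:cols}, the nonzero standard modules are then indexed by the \emph{fillings} $T=(C,D)$, where
\[
C=\{c_1>\dots>c_n\}\subset\N,\qquad D=\{d_1>\dots>d_m\}\subset\N.
\]
We denote them by $W(T)$.

Call $T$ \emph{standard} if $c_j\ge d_j$ for all $j\le m$. Every column-strict tableau with entries in $\N$ comes from exactly one standard filling, obtained by putting the larger entry of each row in $C$. For standard $T$, let $L(T)$ be the simple module of Proposition~\ref{prop:once}. By Lemma~\ref{lem:content}, every composition factor of a standard module is of this form.

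List the entries that occur only once in $T$, in decreasing order. Replace those in $C$ by an opening bracket, and those in $D$ by a closing bracket. Then $T$ is standard if and only if every closing bracket is matched. For standard $T$ with $k$ matched pairs, put
\[
b_T=\sum T',
\]
summed over the $2^k$ fillings $T'$ obtained by exchanging the entries of some of the matched pairs between the two columns. We regard $b_T$ as an element of the $\Q$-vector space with the fillings as basis. These are the canonical basis vectors of \cite{LM04}, with the quantum parameter set to $1$.

\begin{thm}\label{thm:mult}
Let $T$ be a standard filling and $T'$ any filling. Then $[W(T'):L(T)]$ is the coefficient of $T'$ in $b_T$. In particular, for each standard $T'=(C,D)$,
\[
\sum_{T:\ T'\text{ occurs in }b_T}\dim L(T)=\prod_{i<j\le n}\frac{c_i-c_j}{j-i}\prod_{i<j\le m}\frac{d_i-d_j}{j-i}.
\]
For each content, this is a finite unitriangular system which determines the dimensions.
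\end{thm}

\begin{proof}
Put $P_T=\sum_{T'}[W(T'):L(T)]\,T'$. We must show that $P_T=b_T$.

\emph{Step 1: each $b_T$ lies in the cone $\mathcal P=\sum_S\Q_{\ge0}P_S$.}
Let $e_i$ send a filling to the sum of the fillings obtained by changing an entry $i+1$ to $i$. By \eqref{eq:Theta},
\[
e_iP_T=\sum_{T'}[\Theta_iW(T'):L(T)]\,T'=\sum_S[\Theta_iL(S):L(T)]\,P_S.
\]
So $\mathcal P$ is stable under every $e_i$.

We use induction on the number of matched pairs. If there are none, then $T$ is the only filling of its content, and $b_T=P_T$. Otherwise choose an innermost pair $c>d$. Each integer strictly between $d$ and $c$ occurs in $T$ twice or not at all.

If $c=d+1$, let $T^+$ be obtained by changing $d$ to $c$. It is standard with one pair fewer, and $b_T=e_db_{T^+}$.

If $c>d+1$, the multiplicities of $d,d+1,\dots,c$ are not weakly increasing. So for some $i$ with $d\le i<c$, the multiplicity of $i$ exceeds that of $i+1$, by $l\in\{1,2\}$ say. Let $T^+$ be obtained by interchanging the values $i$ and $i+1$. It has the same bracket word, and $b_T=e_i^lb_{T^+}/l!$. This move increases the sum of the entries and takes place within $[d,c]$. After finitely many such moves the chosen pair is adjacent. Hence $b_T\in\mathcal P$.

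\emph{Step 2: a vector in the span of the $b_S$ whose support lies in that of $b_T$ is a multiple of $b_T$.}
Fix the content, and number its non-repeated entries consecutively in decreasing order. A filling is then given by the $k$-element set $U$ of numbers of those entries that lie in $D$. Define
\[
\partial U=\sum_{i\in U}(-1)^i\,(U\setminus\{i\}).
\]
Matched brackets have numbers of opposite parity, so $\partial b_S=0$ for all $S$.

Suppose that $\partial P=0$ and that $P$ is supported in the support of $b_T$. For $U$ in that support and $i\in U$, exactly two sets in the support contain $U\setminus\{i\}$. They are $U$ and the set obtained from it by replacing $i$ with its partner. So these two have the same coefficient in $P$. It follows that all coefficients of $P$ on the support of $b_T$ are equal.

\emph{Step 3.}
Every filling other than $T$ in $b_T$ has a larger second column sum. So the $b_T$ of a given content are linearly independent. By Step 1 and a dimension count, they have the same span as the $P_T$ of that content.

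Choose $S$ such that $P_S$ has a positive coefficient in the expression for $b_T$ from Step 1. The support of $P_S$ lies in that of $b_T$, so $P_S$ is a multiple of $b_T$ by Step 2. The coefficient of $S$ in $P_S$ is $1$, by Proposition~\ref{prop:once}. Hence $P_S=b_T$, and $S$ occurs in $b_T$. The map $T\mapsto S$ is thus a permutation of a finite set, and it strictly increases the second column sum wherever $S\ne T$. So it is the identity.

The last assertions follow from Lemma~\ref{lem:generic} and the Weyl dimension formula.
\end{proof}

\begin{example}
Let $N=6$ and $m=3$, with content $\{0,1,\dots,5\}$. There are five standard fillings:
\[
\begin{array}{c|ccccc}
C&\{5,4,3\}&\{5,4,2\}&\{5,4,1\}&\{5,3,2\}&\{5,3,1\}\\ \hline
\text{brackets}&((()))&(()())&(())()&()(())&()()()\\
\dim W(T)&1&9&18&18&64\\
\dim L(T)&1&8&10&10&35
\end{array}
\]
The last standard module has all five simple modules as composition factors.
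\end{example}

\section{The $\imath$quantum groups of types AIII and AIV}\label{sec:Ui}

In this last section we transfer the results to coideal subalgebras. We fix $1\le m\le N/2$.

\subsection{The algebra $\Ui$}
Let $\U=U_q(\gl_N)$, with Chevalley generators $E_i,F_i$ and Cartan generators $\sk_a^{\pm1}$, where $\sk_a$ acts on $\VV$ by $q^{e_{aa}}$. We use the comultiplication of \cite{BWW18}:
\[
\Delta(E_i)=1\otimes E_i+E_i\otimes\sk_i^{-1}\sk_{i+1},\qquad
\Delta(F_i)=F_i\otimes1+\sk_i\sk_{i+1}^{-1}\otimes F_i.
\]
Define root vectors by $E_{i,i+1}=E_i$, $F_{i,i+1}=F^*_{i,i+1}=F_i$, and
\begin{gather*}
E_{ib}=E_iE_{i+1,b}-q^{-1}E_{i+1,b}E_i,\\
F_{i,b+1}=F_bF_{ib}-q^{-1}F_{ib}F_b,\qquad F^*_{i,b+1}=F_bF^*_{ib}-qF^*_{ib}F_b.
\end{gather*}

Let $\U_\bullet=U_q(\gl_{N-2m})$ be the subalgebra on the middle indices $m+1,\dots,n$, and put $\st_j=\prod_{a\in O_j}\sk_a$. The $\imath$quantum group $\Ui$ of the pair $(\gl_N,\gl_n\oplus\gl_m)$ is generated by $\U_\bullet$, the $\st_j^{\pm1}$, and the elements
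\[
B_i=E_i+(\varsigma_i\widetilde F_i+\sigma_i)\,\sk_i^{-1}\sk_{i+1}\qquad(1\le i\le m\text{ or }n\le i<N);
\]
cf.\ \cite{Le99,Ko14}. Here $\widetilde F_i=F_{N-i}$, except that $\widetilde F_m=F_{m+1,m'}$ and $\widetilde F_n=F^*_{mn}$ when $n>m$. The parameters $\varsigma_i\in\Bbbk^\times$ and $\sigma_i\in\Bbbk$ are subject only to the usual conditions: $\varsigma_i=\varsigma_{N-i}$ for $i<m$, and $\sigma_i=0$ unless $i=m=n$.

We may choose $\chi=\chi(Q_1,Q_2;\eta)$ so that $\varsigma_i=\eta_{i+1}/\eta_i$ for $i<m$, and
\[
\begin{cases}
\varsigma_m=q\eta_m^*/\eta_m,\quad \sigma_m=(Q_1+Q_2)/(z\eta_m),&\text{if }n=m;\\
\varsigma_m=q^{-1}Q_1/\eta_m,\quad \varsigma_n=-Q_2/\eta_m,&\text{if }n>m.
\end{cases}
\]

Recall the upper triangular $L$-operators \cite{J86,FRT90}. Their entries are $L^\pm_{bb}=\sk_b$ and, for $i<b$,
\[
L^+_{ib}=zE_{ib}\sk_i,\qquad L^-_{ib}=zF_{ib}\sk_b,\qquad\big((L^-)^{-1}\big)_{ib}=-z\sk_i^{-1}F^*_{ib}.
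\]
They satisfy $\Delta(L^\pm_{ib})=\sum_jL^\pm_{ij}\otimes L^\pm_{jb}$, and $L^+_{ib},L^-_{ib}$ act on $\VV$ by $\ell_{ib},\ell_{ib}^{\,t}$. Put
\[
\phi(K_{bd})=\sum_{i\le b,\;k\le d}\chi_{ik}L^+_{ib}L^-_{kd}.
\]
Then $\Delta\phi(K_{bd})=\sum\phi(K_{ik})\otimes L^+_{ib}L^-_{kd}$, in agreement with \eqref{eq:tensor}. So $\phi(K_{bd})$ acts on $\VV^{\otimes r}$ as $K_{bd}$ acts on $\chi\otimes\VV^{\otimes r}$. The algebra $\U$ acts faithfully on $\bigoplus_r\VV^{\otimes r}$, and the matrix $\phi(K)=(L^+)^t\chi L^-$ is invertible. We therefore obtain a homomorphism $\phi:\A\to\U$, which we omit from the notation.

\begin{lem}\label{lem:gen}
The algebra $\Ui$ is generated by the $K_{ab}$ and the $\st_j^{\pm1}$.
\end{lem}

\begin{proof}
The entries $K_{ab}$ with $\min(a,b)\le m$ and $a+b\le N$ vanish. Directly from the definition of $\phi$, we have
\begin{gather*}
K_{ii'}=\eta_i\st_i,\qquad K_{i'i}=\eta_i^*\st_i,\qquad K_{i+1,i'}=z\eta_iB_i\st_i\qquad(i\le m),\\
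K_{i',i+1}=z\eta^*_{i+1}B_{N-i}\st_{i+1}\qquad(i<m).
\end{gather*}
For middle indices $b,d$ we have $K_{bd}=Q_1\sum_{i>m}L^+_{ib}L^-_{id}$. By Gauss elimination, these entries and the middle $\sk_a^{\pm1}$ generate $\U_\bullet$.

If $n>m$, multiply the row $(K_{m'd})_{m<d\le n}$ on the right by the inverse of the middle block of $L^-$. The resulting entries are
\[
g_d=zQ_1E_{dm'}\sk_d+z\eta^*_mF^*_{md}\sk_{m'}.
\]
They satisfy
\[
g_n=zQ_1B_n\sk_n,\qquad g_{m+1}\sk_{m+1}=K_{m',m+1},\qquad[E_d,g_{d+1}]=g_d\sk_d^{-1}\sk_{d+1}.
\]
Thus all generators of $\Ui$ lie in the algebra generated by the $K_{ab}$ and $\st_j^{\pm1}$. We also see that $K_{i+1,i'}$ and $K_{i',i+1}$ lie in $\Ui$ for every $i\le m$.

It remains to show that every $K_{ab}$ lies in $\Ui$. This is already proved if $N=2$. Let $N>2$ and $I=\{2,\dots,N-1\}$. The entries of $K_I$ lie in $\Ui$, by induction on $m$, starting from the middle block. Let $K_{b2}$ be the first nonzero entry of the second column, so $b=2$ if $m=1$, and $b=N-1$ otherwise. It is invertible in $\Ui$. For $d\in I$ with $d>2$, \eqref{eq:Kf} becomes
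\[
zq^{\delta_{bd}}\,\sff_dK_{b2}=K_{bd}\sff_2-q^{\delta_{b2}}\sff_2K_{bd}.
\]
As $\sff_2\in\Ui$, all $\sff_d$ lie in $\Ui$. The transposed identity gives the same for all $\se_d$. Finally, \eqref{eq:ef} expresses $K_{b2}K_{NN}$ through the other entries.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:Ui}
The finite-dimensional simple $\Ui$-modules are in bijection with the pairs $(A,\tau)$, where $A$ is a column-strict tableau of type $m$ and $\tau\in(\Bbbk^\times)^n$ satisfies
\begin{equation}\label{eq:tau}
\tau_j^2\det\chi_{O_j}=\prod_{a\in A_j}q^{2j-2}a\qquad(1\le j\le n).
\end{equation}
The module attached to $(A,\tau)$ is the $\A$-module $L\big(A,(\eta_j\tau_j)_{j\le m}\big)$, with $\st_j$ acting on the highest weight vector by $\tau_j$. Its dimension is therefore given by Proposition~\ref{prop:simple} or Theorem~\ref{thm:mult}. It is a subquotient of $\psi\otimes\VV^{\otimes r}$ for some $r$ and some one-dimensional $\Ui$-module $\psi$.
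\end{thm}

\begin{proof}
Let $M$ be a simple $\Ui$-module. The matrix $K$ is invertible over $\Ui$, as it is block anti-triangular with invertible anti-diagonal blocks. So $M$ is an $\A$-module of type $m$.

Conjugation by $\st_j$ multiplies each $K_{ab}$ by a power of $q$. Hence $\st_j$ is diagonalizable on $M$, with eigenvalues in one coset of $q^\Z$. Since $-1\notin q^\Z$, it follows that $\st_j^{\pm1}$ acts as a polynomial in $\st_j^2$. Moreover, $\st_j^2$ lies in the image of $\A$ in $\operatorname{End}(M)$. This is clear for $j\le m$. For $j>m$, the element $Q_1\st_j^2$ is a pivot in the Gauss elimination of the middle block, and a subalgebra of $\operatorname{End}(M)$ contains the inverses of its invertible operators. By Lemma~\ref{lem:gen}, $M$ is simple over $\A$.

The line of the highest weight vector $v$ is stable under each $\st_j$; let $\tau_j$ be the eigenvalue. For $j\le m$, the anti-diagonal entries of $\kappa_j$ are $\eta_j\tau_j$ and $\eta_j^*\tau_j$. For $j>m$, the entries above the diagonal in the middle block kill $v$, so the pivot $Q_1\st_j^2$ acts on $v$ by $\kappa_j$. This proves \eqref{eq:tau}. The pair $(A,\tau)$ determines the $\A$-module $M$. It also determines the action of the $\st_j$, because $v$ generates $M$ over $\A$.

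For existence, we first construct one-dimensional modules. For $k,l\in\N$, the standard module $W((k^n),(l^m))$ is a line spanned by a weight vector. By Lemma~\ref{lem:gen} it is a $\Ui$-module. With $\alpha=q^k$ and $\beta=q^l$, the action on it is
\[
K\mapsto\chi(\alpha^2Q_1,\beta^2Q_2;\alpha\beta\eta),\qquad
\st_j\mapsto\alpha\beta\ \ (j\le m),\qquad\st_j\mapsto\alpha\ \ (j>m).
\]
These points $(\alpha,\beta)$ are Zariski dense in $(\Bbbk^\times)^2$. So the same formulas respect every relation of $\Ui$, for all $\alpha,\beta\in\Bbbk^\times$. As $\Ui$ is a right coideal, we may tensor with the one-dimensional $\U$-modules $\sk_a\mapsto\pm1$. This changes the signs of the $\st_j$ independently, and it keeps the eigenvalues of $K$.

Given $(A,\tau)$, choose $\alpha,\beta$ so that $\alpha^2Q_1$ and $\beta^2Q_2$ are the Hecke parameters used for $A$ in the proof of Theorem~\ref{thm:class}. For each of the $2^n$ choices of signs we get a one-dimensional module $\psi$, and some $\psi\otimes\VV^{\otimes r}$ has a composition factor with tableau $A$. On this factor the eigenvalues of $\st_j$ lie in $\psi(\st_j)q^\Z$. The $2^n$ factors therefore realize all $2^n$ solutions of \eqref{eq:tau}.
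\end{proof}

\begin{rem}
The coideal subalgebras in \cite{BWW18} lie in $U_q(\mathfrak{sl}_N)$, and our $\Ui$ is obtained from its $\mathfrak{sl}_N$ version by adjoining one Cartan generator. The smaller torus already separates the elements of the lattice spanned by the $\varepsilon_i-\varepsilon_j$ in $\Z^n$. So every finite-dimensional simple module of the $\mathfrak{sl}_N$ version is graded by this lattice, and it extends to $\Ui$. Conversely, simple $\Ui$-modules remain simple on restriction. Theorem~\ref{thm:Ui} thus lists the simple modules of that version as well.
\end{rem}

\begin{thebibliography}{BWW18}

\bibitem[AKR17]{AKR17} N.~Aldenhoven, E.~Koelink and P.~Rom\'an, \emph{Branching rules for finite-dimensional $U_q(\mathfrak{su}(3))$-representations with respect to a right coideal subalgebra}, Algebr. Represent. Theory {\bf 20} (2017).

\bibitem[AK94]{AK94} S.~Ariki and K.~Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. {\bf 106} (1994).

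\bibitem[BWW18]{BWW18} H.~Bao, W.~Wang and H.~Watanabe, \emph{Multiparameter quantum Schur duality of type B}, Proc. Amer. Math. Soc. {\bf 146} (2018).

\bibitem[BK08]{BK08} J.~Brundan and A.~Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. {\bf 196} (2008).

\bibitem[DM]{DM} K.~De Commer and S.~T.~Moore, \emph{Representation theory of the reflection equation algebra} I, II; S.~T.~Moore, part III, preprints, 2024--2025.

\bibitem[Eb19]{Eb19} E.~Ebrahim, \emph{The prime spectrum and representation theory of the $2\times2$ reflection equation algebra}, Comm. Algebra {\bf 47} (2019).

\bibitem[FRT90]{FRT90} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1} (1990).

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

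\bibitem[IK05]{IK05} N.~Iorgov and A.~Klimyk, \emph{Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(\mathrm{so}_n)$}, Int. J. Math. Math. Sci. (2005).

\bibitem[IO05]{IO05} A.~Isaev and O.~Ogievetsky, \emph{On representations of Hecke algebras}, Czechoslovak J. Phys. {\bf 55} (2005).

\bibitem[J86]{J86} M.~Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. {\bf 11} (1986).

\bibitem[Ko14]{Ko14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. {\bf 267} (2014).

\bibitem[KSt09]{KSt09} S.~Kolb and J.~Stokman, \emph{Reflection equation algebras, coideal subalgebras, and their centres}, Selecta Math. {\bf 15} (2009).

\bibitem[KS92]{KS92} P.~Kulish and E.~Sklyanin, \emph{Algebraic structures related to reflection equations}, J. Phys. A {\bf 25} (1992).

\bibitem[LNX22]{LNX22} C.-J.~Lai, D.~Nakano and Z.~Xiang, \emph{On $q$-Schur algebras corresponding to Hecke algebras of type B}, Transform. Groups {\bf 27} (2022).

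\bibitem[LM04]{LM04} B.~Leclerc and H.~Miyachi, \emph{Constructible characters and canonical bases}, J. Algebra {\bf 277} (2004).

\bibitem[Le99]{Le99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra {\bf 220} (1999).

\bibitem[Mo06]{Mo06} A.~Molev, \emph{Representations of the twisted quantized enveloping algebra of type $C_n$}, Mosc. Math. J. {\bf 6} (2006).

\bibitem[Mu02]{Mu02} A.~Mudrov, \emph{Characters of $U_q(\gl(n))$-reflection equation algebra}, Lett. Math. Phys. {\bf 60} (2002).

\bibitem[NDS97]{NDS97} M.~Noumi, M.~Dijkhuizen and T.~Sugitani, \emph{Multivariable Askey--Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. {\bf 14} (1997).

\bibitem[SW23]{SW23} Y.~Shen and W.~Wang, \emph{$\imath$Schur duality and Kazhdan--Lusztig basis expanded}, Adv. Math. {\bf 427} (2023).

\bibitem[StW26]{StW26} C.~Stroppel and L.~Wang, \emph{Weight modules for quantum symmetric pair subalgebras}, preprint, 2026.

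\bibitem[W20]{W20} H.~Watanabe, \emph{Crystal basis theory for a quantum symmetric pair $(\mathbf U,\mathbf U^\jmath)$}, Int. Math. Res. Not. (2020), arXiv:1704.01277.

\bibitem[W21]{W21} H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra {\bf 578} (2021).

\end{thebibliography}

\end{document}
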